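# Exact Rank Tests under Unequal Sequencing Depths and the Sharp Cost of Rarefying

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether a rare taxon is recorded as zero depends on how deeply the sample was sequenced. When depth differs between groups, rank tests lose their level. Rarefying restores the level, but its cost in power has long been disputed. We construct ranks that are exactly uniform under the null hypothesis for arbitrary depths, with every sample ranked at its own depth and no threshold to choose. All classical rank tests keep their null distributions when computed from these ranks. With suitable scores, the tests have Pitman efficiency at least $\kappa$ relative to every valid test, where $\kappa$ is an explicit function of the depths and group labels. The result holds for any number of taxa and groups. The constant tends to one without confounding and is at least $1/2$ for two equal groups of which one is sequenced more deeply. For two groups the bound is sharp and the rank tests are minimax. We also prove a finite-sample comparison for arbitrary two-group alternatives, and show that every exactly similar test is built from rarefied comparisons.

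**Keywords:** Differential abundance; Excess zeros; Pitman efficiency; Rarefaction; Sequential ranks.

## 1. Introduction

A microbiome study records, for each sample, the number of sequencing reads assigned to each taxon. The total number of reads, called the depth, varies widely and is often associated with the groups being compared. Most entries of the count table are zero, because the taxon is either absent or missed. The nonzero entries are highly skewed, so rank tests are a common way to compare groups.

Several tests address the ties caused by zeros. Lachenbruch (2001) combined a test for the proportion of zeros with a test for the nonzero values. Hallstrom (2010) removed equally many zeros from two samples before applying the Wilcoxon test. Wang, Chen and Li (2021) extended this truncation to unequal sample sizes and to several groups, and noted that both parts of a two-part model can depend on depth. These tests all require identically distributed observations under the null hypothesis. Unequal depths violate this requirement. If a taxon has abundance $1/d$ in every subject and the two groups have depths $d$ and $3d$, it is missed in about 37% of one group and 5% of the other.

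The usual remedy is to rarefy, that is, to subsample all samples to a common depth. McMurdie and Holmes (2014) argued that this wastes data. Weiss et al. (2017) and Schloss (2024) found that it protects against confounding by depth, and Brill, Amir and Heller (2022) built valid rank tests on it. Hong et al. (2022) quantified the loss for comparisons of mean abundance under a Dirichlet-multinomial model. Li et al. (2024) and Li (2026) reduced the loss by rarefying within bins of similar depth. This work leaves two questions open. Can rank tests be made exact without choosing thresholds or bins? How much more power could any other method have?

In this paper, we answer both questions without assumptions on the form of the abundance distribution. We rank each sample among the deeper samples, after rarefying those to its depth. The resulting ranks are independent and uniform, and they define a uniformly distributed ranking of the whole study (Theorem 1).

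We then compare tests based on these ranks with all valid tests (Theorem 2). For two groups, let $w_-$ and $w_+$ be the smallest and largest share of group 2 among the samples that reach a given depth. The efficiency is at least

$$
\kappa=\Big\{\sqrt{w_-w_+}+\sqrt{(1-w_-)(1-w_+)}\Big\}^2,
$$

and this bound cannot be improved (Theorem 3). Theorem 4 treats fixed alternatives at every sample size. Theorem 5 shows that rarefaction is the only source of exactly similar tests.

The independence of ordinary sequential ranks is classical (Barndorff-Nielsen, 1963). Related arguments are used for truncated data (Bhattacharya, Chernoff and Yang, 1983; Efron and Petrosian, 1992) and in conformal prediction (Vovk, Gammerman and Shafer, 2005). Comparing two observations at the coarser of their resolutions goes back to Gehan (1965). Our power calculations use the projection method of Hájek and Šidák (1967) and the relation between sequential and ordinary rank statistics found by Mason (1981).

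## 2. Rank tests for data with unequal depths

### 2.1 A nonparametric model for counts

Consider $N$ samples from $K$ groups of sizes $N_1,\dots,N_K$. Sample $i$ belongs to group $g(i)$ and has depth $d_i$. We index the samples so that

$$
d_1\ge d_2\ge\dots\ge d_N\ge1 .
$$

The depths and labels are fixed and may be related in any way. The composition $P_i$ is a probability vector on a finite or countable set of taxa, and $X_i$ is the vector of counts. We assume that, independently over $i$,

$$
P_i\sim F_{g(i)},\qquad X_i\mid P_i\sim\mathrm{Multinomial}(d_i,P_i).\tag{1}
$$

The hypothesis of interest is

$$
H_0:\ F_1=\dots=F_K ,
$$

where the common distribution is arbitrary. A test is *valid* if it has level $\alpha$ at every distribution in $H_0$. We take $\alpha<1/2$ and write $z_\alpha=\Phi^{-1}(1-\alpha)$.

To study one taxon, we merge all the others and regard $P_i$ and $X_i$ as its abundance and count. An atom of $F_g$ at zero then gives a two-part model with both structural and sampling zeros.

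### 2.2 Rarefied ranks

Put the reads of each sample in a uniformly random order, once and for all. For $k\le d_i$, let $X_i^{(k)}$ be the counts among the first $k$ reads. Let $T_i$ be a real function of a count vector, such as the count of one taxon or a diversity index. Let $\zeta_1,\dots,\zeta_N$ be independent uniform variables. For $i=1,\dots,N$, perform the following steps.

1. Compute $T_i(X_1^{(d_i)}),\dots,T_i(X_i^{(d_i)})$.
2. Let $\rho_i$ be the rank of the last of these $i$ values, breaking ties by $\zeta_1,\dots,\zeta_i$.
3. Insert sample $i$ at position $\rho_i$ in the ordered list of the first $i-1$ samples.

The final positions $R_1,\dots,R_N$ are the *rarefied ranks*. For equal depths and a common $T_i$, they are the ordinary ranks with ties broken at random.

**Theorem 1.** *Suppose that $H_0$ holds, or more generally that $P_1,\dots,P_N$ are exchangeable. Then $\rho_1,\dots,\rho_N$ are independent, $\rho_i$ is uniform on $\{1,\dots,i\}$, and $(R_1,\dots,R_N)$ is a uniform random permutation. The ranks are independent of the unordered collection $B=\{X_1^{(d_N)},\dots,X_N^{(d_N)}\}$. These statements remain true if the $T_i$ depend on $B$.*

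The Wilcoxon, Kruskal–Wallis, Kolmogorov–Smirnov and rank trend tests therefore have their classical null distributions for every choice of depths. For repeated measurements that are exchangeable within subjects, applying the theorem to each subject gives an exact Friedman test.

Truncation is also available. At equal depths, the truncated Wilcoxon statistic corresponds asymptotically to the score function $(u-1+\theta)_+$, where $\theta$ is the probability of a nonzero value. These scores give an exact test on the rarefied ranks, even when $\theta$ is chosen from $B$.

## 3. Pitman efficiency relative to all valid tests

### 3.1 An efficiency bound for K-group comparison

Let $r_g(k)$ be the number of samples in group $g$ with depth at least $k$. Put $r(k)=\sum_g r_g(k)$ and $w_g(k)=r_g(k)/r(k)$. Define the design constant $\kappa\in(0,1]$ by

$$
\frac1\kappa=\min_t\ \max_{k:\ r(k)>\log N}\ \sum_{g=1}^K\frac{t_g^2}{w_g(k)},\tag{2}
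$$

where $t$ ranges over probability vectors and $0/0=0$. Fix a minimizer $t$.

We consider sequences in which the taxa, groups, depths and distributions may all change with $N$. Let $f_g$ be the law of the counts at depth $d_1$ under $F_g$. We assume that these laws have a common support, and set

$$
\varepsilon=\max_{g,g'}\ \sup_x\,\big|f_g(x)/f_{g'}(x)-1\big| .
$$

Let $F_0=\sum_gt_gF_g$, with count law $f_0$ and expectation $\mathrm E_0$. Put $h_g=f_g/f_0-1$. Then $|h_g|\le\varepsilon$ and $\sum_gt_gh_g=0$.

For a function $h$ of the depth-$d_1$ counts with $\mathrm E_0h=0$, define

$$
\|h\|_k^2=\mathrm E_0\big\{\mathrm E_0(h\mid X^{(k)})^2\big\},\qquad |h|_k^2=\|h\|_k^2-\|h\|_{k-1}^2 .
$$

The counts are sufficient for the reads, so $\mathrm E_0(h\mid X^{(k)})$ is a martingale in $k$. Hence $|h|_k^2$ is a nonnegative quadratic form. It measures the information added by the $k$th read. The two quantities that govern power are

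$$
I=\sum_{k=1}^{d_1}\sum_g r_g(k)\,\Big|h_g-\sum_{g'}w_{g'}(k)h_{g'}\Big|_k^2,
\qquad
J=\sum_{i=1}^N\|h_{g(i)}\|_{d_i}^2 .
$$

Let $\varphi_i$ be functions on $(0,1)$ with integral zero. Let $U_{r:i}$ denote the $r$th order statistic of $i$ uniform variables. We use the statistic

$$
S=\sum_{i=1}^Na_i(\rho_i),\qquad a_i(r)=\mathrm E\,\varphi_i(U_{r:i}).\tag{3}
$$

Its null distribution is known exactly by Theorem 1. Let $V_i$ be the randomized probability integral transform of $T_i(X^{(d_i)})$ under $F_0$, and put $\bar h_i=i^{-1}\sum_{j\le i}h_{g(j)}$.

**Lemma 1.** *Suppose that $\varepsilon\to0$, $J$ is bounded and the $T_i$ are nonrandom. Suppose that $\varphi_i=\varphi_{i1}-\varphi_{i2}$, where both terms are nondecreasing, have integral zero and are bounded in absolute value by $M$, with $M^2\log N\to0$. Suppose that $\sum_i\int(\varphi_{i1}^2+\varphi_{i2}^2)$ is bounded and that $\sigma^2=\sum_i\int\varphi_i^2$ is bounded away from zero. Then the exact test rejecting for large $S$ has power $\Phi(\mu/\sigma-z_\alpha)+o(1)$, where*

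$$
\mu=\sum_i\mathrm E_0\big\{\varphi_i(V_i)(h_{g(i)}-\bar h_i)\big\}.
$$

The next lemma bounds the information available to any other test.

**Lemma 2.** *For every design, $J\le I/\kappa+\varepsilon^2\log N$.*

These lemmas lead to the main result.

**Theorem 2.** *Under model (1), suppose that $\varepsilon^2\log N\to0$, $\liminf\kappa>0$ and $I$ has a positive finite limit.*

*(a) There is an exact test of the form (3) with power $\Phi(\sqrt I-z_\alpha)+o(1)$.*

*(b) Every valid test has power at most $\Phi(\sqrt{I/\kappa}-z_\alpha)+o(1)$.*

*Thus the Pitman efficiency of the rank test relative to any valid test is at least $\kappa$.*

*For one taxon, the ranks in (a) can be based on the count itself in either of two cases: $K=2$ and $f_2/f_1$ is monotone; or $d_1$ is bounded and $f_0$ is bounded away from zero.*

The competing tests in (b) may use every read and may know the alternative. They need to have level $\alpha$ only at $F_0$.

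The hypotheses allow unbounded depths and arbitrarily many taxa. They also allow rare taxa. For example, a taxon with prevalence $\theta\to0$ and relative changes of order $(N\theta)^{-1/2}$ meets the condition on $\varepsilon$ when $N\theta/\log N\to\infty$.

The constant $\kappa$ can be computed before looking at any abundance.

**Proposition 1.** *(a) For $K=2$, let $w_-$ and $w_+$ be the extremes of $w_2(k)$ over the depths with $r(k)>\log N$. Then*

$$
\kappa=\Big\{\sqrt{w_-w_+}+\sqrt{(1-w_-)(1-w_+)}\Big\}^2 .
$$

*(b) If the depths in group $g$ are stochastically at least as large as those in every other group, then $\kappa\ge N_g/N$.*

*(c) If $K$ is fixed, each $N_g/N$ is bounded away from zero, and the labels are assigned at random, then $\kappa\to1$ in probability.*

Table 1 gives some values. Validity under confounding costs nothing asymptotically when there is no confounding. For two equal groups, one sequenced more deeply, it costs at most a doubling of the sample size, however large the ratio of depths.

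**Table 1.** Guaranteed efficiency for two groups.

| $[w_-,w_+]$ | $[0.4,0.6]$ | $[0.5,0.75]$ | $[0.5,0.9]$ | $[0.25,0.75]$ | $[0.5,1]$ |
|---|---|---|---|---|---|
| $\kappa$ | 0.960 | 0.933 | 0.800 | 0.750 | 0.500 |

Rarefying to the smallest depth has no such guarantee. Take depths 1 and 2, equally frequent in both groups, and abundance distributions with equal means and different variances. Then $\kappa=1$, but rarefying to depth 1 removes all the information.

Comparisons within bins do not improve on $I$ either. They replace the sum of squares at each $k$ in the definition of $I$ by a within-bin sum of squares, which is no larger.

### 3.2 Classical rank tests and fold changes for two groups

Consider two groups and one taxon, and rank by its count. Let $z_i$ be the indicator of group 2. Define

$$
c_1=0,\qquad c_i=z_i-\frac1{i-1}\sum_{j<i}z_j,\qquad \nu=\frac{N_1N_2}N,\qquad \pi_i=\frac{(i-1)c_i^2}{i\nu}.
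$$

The weights $\pi_i$ sum to one. For a score function $\varphi$, put $\gamma(k)=\mathrm E_0\{\varphi(V^{(k)})(h_2-h_1)\}$, where $V^{(k)}$ is the randomized probability integral transform of the count at depth $k$.

**Corollary 1.** *Suppose that $\varepsilon\to0$ and $J$ is bounded. Let $\varphi$ be nondecreasing, with $\int\varphi=0$, $\int\varphi^2=1$ and $(\sup\varphi^2)\log N=o(\nu)$. Put $a(r)=\mathrm E\varphi(U_{r:N})$. The classical test rejecting for large $\sum_jz_ja(R_j)$ has power*

$$
\Phi\Big(\sqrt\nu\sum_i\pi_i\gamma(d_i)-z_\alpha\Big)+o(1).
$$

The efficacy of the Wilcoxon or truncated Wilcoxon test is therefore an average of its equal-depth efficacies. Rarefying to the smallest depth replaces this average by $\gamma(d_N)$.

The optimal scores depend on the alternative, but they can be learned for fold changes. Let the abundance be $P\sim F$ in group 2 and $(1-\delta/\sqrt N)P$ in group 1. Here $\delta>0$, and $F$ is fixed with $F\{(0,1)\}>0$. Let $p_k(x)$ be the probability of count $x$ at depth $k$ under $F$. The relevant score is the residual from the empirical Bayes formula of Robbins (1956),

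$$
s_k(x)=x-(x+1)\,\frac{p_k(x+1)}{p_k(x)} .\tag{4}
$$

In particular, a zero receives the score $-p_k(1)/p_k(0)$. It counts as evidence of low abundance to the extent that single reads are common.

**Corollary 2.** *Suppose that the hypotheses of Theorem 2 hold for these alternatives, that $d_1$ is fixed, and that at least $\sqrt N$ samples have depth $d_1$. Then one exact test, depending on neither $F$ nor $\delta$, has power $\Phi(\sqrt I-z_\alpha)+o(1)$.*

### 3.3 Sharpness and minimax optimality

Theorem 2 places the best attainable noncentrality between $\sqrt I$ and $\sqrt{I/\kappa}$. Both ends occur.

**Theorem 3.** *Let $K=2$.*

*(a) For any $w,w'\in(0,1)$, there are designs with two depths, at which $w_2(k)$ tends to $w$ and $w'$, and alternatives for one taxon satisfying the hypotheses of Theorem 2, such that a valid test has power $\Phi(\sqrt{I/\kappa}-z_\alpha)+o(1)$. If $w'=1$ at the larger depth, the efficiency can be made arbitrarily close to $\kappa=w$.*

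*(b) Take any designs with depths in a fixed set $k_1<\dots<k_s$, and any numbers $0\le C_1\le\dots\le C_s$. There are alternatives with a growing number of taxa, $\varepsilon=O(N^{-1/2})$ and*

$$
N\|h_2-h_1\|_{k_j}^2\to C_j\qquad(j=1,\dots,s),
$$

*against which no valid test has power above $\Phi(\sqrt I-z_\alpha)+o(1)$.*

By (a), the formula in Proposition 1(a) is the best possible bound in terms of $w_-$ and $w_+$. In (b), the design and the numbers $C_j$ determine $I$ up to $o(1)$. Given how well the groups can be distinguished at each depth, no method can guarantee more power than the rarefied ranks. The least favorable alternatives are built from the secret-sharing scheme of Shamir (1979).

## 4. A finite-sample comparison for arbitrary alternatives

We now drop all local assumptions. Let $K=2$, let $F_1$ and $F_2$ be arbitrary, and put

$$
\kappa_0=\max_g\ \min_{k\le d_1}w_g(k)>0 .
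$$

Pair the $j$th deepest sample of group 1 with the $j$th deepest sample of group 2, for $j\le\min(N_1,N_2)$. Rarefy each pair to its smaller depth $k$, obtaining counts $x$ and $y$. With $f_{g,k}$ the count law at depth $k$ under $F_g$, set

$$
L=f_{1,k}(x)f_{2,k}(y),\qquad L'=f_{1,k}(y)f_{2,k}(x),\qquad
\mathcal W=\prod_{\text{pairs}}\frac{2\sqrt L}{\sqrt L+\sqrt{L'}} .
$$

A factor equals one when $L=L'=0$. The paired test rejects when $\mathcal W\ge1/\alpha$.

**Theorem 4.** *The paired test is valid. Suppose that some test valid at level $1/4$ has power at least $3/4$ against $(F_1,F_2)$. Replace each sample by $c$ independent samples of the same group and depth, where*

$$
c\ge16\,\kappa_0^{-1}\log(1/\alpha).
$$

*Then the paired test has power at least $1-\alpha$ against $(F_1,F_2)$.*

For equal groups with one stochastically deeper, $\kappa_0=1/2$. At fixed error probabilities, rarefying in pairs then costs at most a constant factor in sample size. The factor does not depend on the depths, the number of taxa or the alternative.

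## 5. The structure of exact tests

A test is *similar* if its rejection probability equals $\alpha$ throughout $H_0$. Every test with an exactly uniform null $p$-value is similar. So is every unbiased test, by continuity of the power along mixtures. Let $\Psi(X_1,\dots,X_N)$ be the conditional rejection probability of a test given the counts.

**Theorem 5.** *Suppose that the number of taxa is finite. A test is similar if and only if*

$$
\Psi=\alpha+\sum_{i=2}^N\mathrm E\Big[\psi_i\big(X_{i-1}^{(d_i)},X_i;\ (X_j)_{j\ne i-1,i}\big)\ \Big|\ X_1,\dots,X_N\Big]\tag{5}
$$

*for some real functions $\psi_i$ that change sign when their first two arguments are exchanged.*

Each term in (5) rarefies one sample to the depth of the next, compares the two, and averages over the rarefaction. A similar test must have this form even if it is derived from a model and never subsamples a read.

## 6. Discussion

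Unequal depths do not require giving up exact rank tests. Rarefying sequentially preserves their null distributions and retains at least a fraction $\kappa$ of the information available to any valid test. The results support part of each side in the dispute over rarefying. A single common depth can lose all the power. Sequential rarefaction loses an amount controlled by the imbalance in the design.

The proof of Theorem 1 uses only that a finer observation can be reduced to a coarser one. It therefore also applies to known detection limits, unequal numbers of cells per subject, and Gaussian measurement errors with known unequal variances.

The method has several limitations. First, model (1) assumes that, given the group, depth carries no information about composition. Other confounders require stratification, and the hypothesis concerns relative abundance. Second, the ranks depend on the random order of the reads. A reproducible but conservative $p$-value is available from $\mathrm E(S\mid X_1,\dots,X_N)$, which obeys the same Chernoff bound as $S$ by Jensen's inequality. Third, the tests in Theorems 2(a) and 4 are tailored to the alternative, and we have proved adaptation only for fold changes at bounded depth. Finally, $\kappa$ is sharp over designs with given $w_\pm$, but a particular design with many depths may admit a better bound.

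# Supplementary Materials

## A. Basic properties

**Property 1 (Helmert's identity).** For a bilinear form $\langle\cdot,\cdot\rangle$, with $\bar x_i$ and $\bar y_i$ the means of the first $i$ terms,

$$
\sum_{j=1}^n\langle x_j-\bar x_n,\,y_j-\bar y_n\rangle=\sum_{i=2}^n\frac{i-1}{i}\langle x_i-\bar x_{i-1},\,y_i-\bar y_{i-1}\rangle .
$$

This follows by induction on $n$.

**Property 2.** *Let $\varphi$ be nondecreasing with $|\varphi|\le M$, and put $a(r)=\mathrm E\varphi(U_{r:n})$. Let $\rho$ be the rank of $U_n$ among independent uniform variables $U_1,\dots,U_n$. Then*

$$
\mathrm E\{\varphi(U_n)-a(\rho)\}^2\le 2M\Big(\frac1n\int\varphi^2\Big)^{1/2}.
$$

*Proof.* The argument follows the treatment of empirical transport distances in Bobkov and Ledoux (2019). Put $Z_j=\varphi(U_j)$, with distribution function $G$ and empirical distribution function $G_n$. Primes denote an independent copy. Ranks are independent of order statistics, so the left side equals

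$$
\frac1n\sum_r\mathrm{Var}\,Z_{(r)}=\frac1{2n}\,\mathrm E\sum_r(Z_{(r)}-Z'_{(r)})^2 .
$$

Since $(x-y)^2\le2\big|x|x|-y|y|\big|$, this is at most

$$
2\,\mathrm E\int|x|\,|G_n-G_n'|\,dx\le2\sqrt{2/n}\int_{-M}^M|x|\sqrt{G(1-G)}\,dx .
$$

Apply the Cauchy–Schwarz inequality, using $\int_{-M}^M|x|\,dx=M^2$ and $\int|x|G(1-G)\,dx\le\mathrm EZ_1^2/2$. ∎

## B. Proof of Theorem 1

Give each sample an infinite sequence of reads, conditionally independent with law $P_j$. Its first $d_j$ reads have the same law as the randomly ordered observed reads. Let $\omega_j^{(k)}$ consist of the first $k$ reads of sample $j$ together with $\zeta_j$. Define

$$
\mathcal G_i=\sigma\Big(\text{the unordered set }\{\omega_j^{(d_i)}:j\le i\},\ \ (\omega_j^{(d_j)})_{j>i}\Big).
$$

Because $d_{i+1}\le d_i$, we have $\mathcal G_{i+1}\subset\mathcal G_i$. Also $\rho_{i+1}$ is $\mathcal G_i$-measurable and $B$ is $\mathcal G_N$-measurable.

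Permuting the first $i$ sequences, with their tie-breakers, leaves the joint law of all sequences unchanged. Hence, given $\mathcal G_i$, the element $\omega_i^{(d_i)}$ is uniformly distributed on the unordered set above. The function $T_i$ is $\mathcal G_i$-measurable, and the tie-breakers are almost surely distinct. Therefore $\rho_i$ is uniform given $\mathcal G_i$.

In particular, $\rho_i$ is independent of $(B,\rho_{i+1},\dots,\rho_N)$, which proves joint independence. Insertion is a bijection from $\prod_i\{1,\dots,i\}$ to the permutations, so the final ranking is uniform. ∎

## C. Proof of Lemma 1

It suffices to work along subsequences on which $J$, $\mu$ and $\sigma$ converge. Expectations are under $F_0$.

*Step 1: linearization.* For $j\le i$, let $V_{ij}$ be the probability integral transform of $T_i(X_j^{(d_i)})$, randomized by $\zeta_j$. For fixed $i$ these are independent uniform variables, and $\rho_i$ is the rank of $V_{ii}$. Put

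$$
Z_{ij}=\varphi_i(V_{ij}),\qquad D_i=a_i(\rho_i)-Z_{ii}+\frac1i\sum_{j\le i}Z_{ij}.
$$

Then $D_1=0$, and $D_i$ is $\mathcal G_{i-1}$-measurable for $i\ge2$. By Section B, $D_i$ equals $a_i(\rho_i)-Z_{ii}$ minus its conditional expectation given $\mathcal G_i$. The $D_i$ are therefore orthogonal.

Apply Property 2 to $\varphi_{i1}$ and $\varphi_{i2}$, and then the Cauchy–Schwarz inequality over $i$. This gives

$$
\mathrm E_0\Big(\sum_iD_i\Big)^2\le\sum_i\mathrm E_0\{a_i(\rho_i)-Z_{ii}\}^2=O\big(M\sqrt{\log N}\big)\to0 .
$$

Consequently, with an error that tends to zero in $L^2$,

$$
S\approx\sum_{i}\Big(Z_{ii}-\frac1i\sum_{j\le i}Z_{ij}\Big)=\sum_jY_j,
\qquad Y_j=Z_{jj}-\sum_{i\ge j}\frac{Z_{ij}}i .\tag{6}
$$

Each $Y_j$ is a centered function of $\omega_j^{(d_j)}$, so the $Y_j$ are independent.

*Step 2: normality.* Since $a_i(\rho_i)=\mathrm E_0(Z_{ii}\mid\rho_i)$, Step 1 also gives $\mathrm{Var}_0S=\sigma^2+o(1)$. The terms of $S$ are independent, centered and bounded by $2M\to0$. Thus $S$, and with it $\sum_jY_j$, is asymptotically $N(0,\sigma^2)$.

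Split the sum defining $Y_j$ at $n_0=\lceil1/M\rceil$, and use the Cauchy–Schwarz inequality for $i>n_0$. We obtain

$$
\max_j\,(\mathrm E_0Y_j^2)^{1/2}\le2M(2+\log n_0)+\sigma n_0^{-1/2}\to0 .
$$

By the necessity part of the Lindeberg–Feller theorem, the $Y_j$ satisfy Lindeberg's condition.

*Step 3: the alternative.* Put $\ell_j=\mathrm E_0(h_{g(j)}\mid X_j)$. Then $|\ell_j|\le\varepsilon$ and $\sum_j\mathrm E_0\ell_j^2=J$. The log likelihood ratio of the data, including the auxiliary randomization, is

$$
\Lambda=\sum_j\log(1+\ell_j)=\sum_j\ell_j-J/2+o_P(1).\tag{7}
$$

The pairs $(Y_j,\ell_j)$ satisfy Lindeberg's condition, so $(S,\Lambda)$ is asymptotically normal. For $j\le i$, the variable $Z_{ij}$ depends only on $\omega_j^{(d_j)}$. Hence $\mathrm E_0Z_{ij}\ell_j=\mathrm E_0\{\varphi_i(V_i)h_{g(j)}\}$. By (6), $\sum_j\mathrm E_0Y_j\ell_j=\mu$.

Le Cam's third lemma shows that $S$ is asymptotically $N(\mu,\sigma^2)$ under the alternative. The exact critical value is $\sigma z_\alpha+o(1)$, and the result follows. ∎

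## D. Proofs of Lemma 2, Theorem 2 and Proposition 1

**Proof of Lemma 2.** We have $J=\sum_k\sum_gr_g(k)|h_g|_k^2$. The depths with $r(k)\le\log N$ involve only the first $\lfloor\log N\rfloor$ samples. Their total contribution is at most $\varepsilon^2\log N$.

Fix any other $k$. Write $w_g=w_g(k)$ and $m=\sum_gw_gh_g$. Since the maximum in (2) is finite, $t_g=0$ whenever $w_g=0$. From $\sum_gt_gh_g=0$ and $\sum_g(w_g-t_g)=0$, we get

$$
m=\sum_g(w_g-t_g)(h_g-m).
$$

The Cauchy–Schwarz inequality gives

$$
|m|_k^2\le\Big(\sum_g\frac{t_g^2}{w_g}-1\Big)\sum_gw_g|h_g-m|_k^2 .
$$

Therefore

$$
\sum_gw_g|h_g|_k^2=\sum_gw_g|h_g-m|_k^2+|m|_k^2\le\frac1\kappa\sum_gw_g|h_g-m|_k^2 .
$$

Multiply by $r(k)$ and sum over $k$. ∎

**Proof of Theorem 2.** By Lemma 2, $J$ is bounded. A valid test has level $\alpha$ at $F_0$. By (7) and the Neyman–Pearson lemma, its power is at most $\Phi(\sqrt J-z_\alpha)+o(1)$. Lemma 2 now gives (b).

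For (a), put $b_1=0$ and $b_i=h_{g(i)}-\bar h_{i-1}$ for $i\ge2$. Note that $i\le r(k)$ if and only if $k\le d_i$. Applying Property 1 to each form $|\cdot|_k^2$, with $n=r(k)$, and summing over $k$ gives

$$
I=\sum_i\frac{i-1}i\,\|b_i\|_{d_i}^2 .\tag{8}
$$

Take $T_i(x)=\mathrm E_0(b_i\mid X^{(d_i)}=x)$, and let $\varphi_i$ be the quantile function of $T_i(X^{(d_i)})$ under $F_0$. Then $\varphi_i$ is nondecreasing, $|\varphi_i|\le2\varepsilon$, and $\varphi_i(V_i)=T_i(X^{(d_i)})$ almost surely.

Since $h_{g(i)}-\bar h_i=(i-1)b_i/i$, equation (8) gives

$$
\mu=I,\qquad\sigma^2=\sum_i\|b_i\|_{d_i}^2=I+O(\varepsilon^2\log N).
$$

Lemma 1 proves (a).

To rank by the count, define $\varphi_i$ by $\varphi_i(V^{(d_i)})=\mathrm E_0(b_i\mid X^{(d_i)})$. This leaves $\mu$ and $\sigma$ unchanged.

In the first stated case, $b_i=c_i(h_2-h_1)$ is monotone in the count. The hypergeometric kernel has monotone likelihood ratio, so $\varphi_i$ is monotone as well.

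In the second case, $\varphi_i$ has boundedly many steps, with lengths bounded away from zero. Its total variation is then at most a constant times $(\int\varphi_i^2)^{1/2}$. Its centered Jordan decomposition meets the conditions of Lemma 1. ∎

**Proof of Proposition 1.** (a) Write $t$ for the weight of group 2. For $0<w<1$,

$$
\frac{t^2}w+\frac{(1-t)^2}{1-w}=1+\frac{(t-w)^2}{w(1-w)} .
$$

This is convex in $w$, so its maximum over the design occurs at $w_-$ or $w_+$. The best $t$ lies between them and makes the two values equal. Put $w_\pm=\sin^2\beta_\pm$, with $\beta_\pm\in[0,\pi/2]$. The common value is

$$
1+\Big(\frac{\sin^2\beta_+-\sin^2\beta_-}{\sin\beta_+\cos\beta_++\sin\beta_-\cos\beta_-}\Big)^2=\frac1{\cos^2(\beta_+-\beta_-)} ,
$$

which is the stated formula. If $w_-=0$, we must take $t=0$, and $\kappa=1-w_+$. The case $w_+=1$ is symmetric. These two cases cannot occur together.

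(b) The assumption gives $w_g(k)\ge N_g/N$ for all $k$. Take $t_g=1$ in (2).

(c) Take $t_g=N_g/N$. By Hoeffding's inequality for sampling without replacement, the probability that $|w_g(k)-t_g|>\eta$ for some $g$ and some $k$ in (2) is at most $2K\sum_{r>\log N}e^{-2r\eta^2}$. This tends to zero for each $\eta>0$. ∎

## E. Proofs of Corollaries 1 and 2

**Proof of Corollary 1.** Property 1 gives $\sum_i\pi_i=1$ and $\sum_ic_i^2=\nu+O(\log N)$. Apply Lemma 1 with $\varphi_i=c_i\varphi/\sqrt\nu$. Then $\sigma\to1$ and $\mu=\sqrt\nu\sum_i\pi_i\gamma(d_i)$.

It remains to compare this $S$ with $S'=\nu^{-1/2}\sum_j(z_j-\bar z)a(R_j)$. Both are functions of the permutation $(R_1,\dots,R_N)$. By Theorem 1, we may compute their joint null law using the ordinary ranks of independent uniform variables $U_1,\dots,U_N$.

In that setting, (6) and Property 1 show that $S$ differs by $o_P(1)$ from

$$
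\nu^{-1/2}\sum_ic_i\Big\{\varphi(U_i)-\frac1i\sum_{j\le i}\varphi(U_j)\Big\}=\nu^{-1/2}\sum_j(z_j-\bar z)\varphi(U_j).
$$

The variables $a(R_j)-\varphi(U_j)$ are exchangeable. The mean squared difference between $S'$ and the last expression is therefore at most $2\mathrm E\{a(R_N)-\varphi(U_N)\}^2$. This tends to zero by Property 2.

Hence $S-S'\to0$ in probability under the null hypothesis. By contiguity, which follows from (7), the same holds under the alternative. ∎

**Proof of Corollary 2.** All $p_k(x)$ with $0\le x\le k$ are positive. Multiplying the abundance by $1-\delta/\sqrt N$ amounts to deleting each read of the taxon with probability $\delta/\sqrt N$. Expanding in this probability gives

$$
\mathrm E_0(h_2-h_1\mid X^{(k)})=\delta N^{-1/2}s_k(X^{(k)})+O(N^{-1}).
$$

Set aside the first $\lceil\sqrt N\rceil$ samples. Rarefy them to each depth $k$ and estimate $p_k$ by their frequencies. These estimates are consistent. If any estimated frequency is zero, reject with probability $\alpha$.

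Otherwise, let $\hat\varphi_k$ be the composition of the estimated score (4) with the estimated quantile function of the count. Its integral is zero, because the sum defining it telescopes. Its total variation is bounded in probability. It converges in $L^2$, in probability, to the corresponding function for $p_k$.

On the remaining samples, use (3) with $\varphi_i=N^{-1/2}c_i\hat\varphi_{d_i}$, where the $c_i$ are computed for those samples. Conditionally on the samples set aside, this test is exact.

Removing $O(\sqrt N)$ samples changes $I$ by $o(1)$, since $\varepsilon^2=O(1/N)$. By (8), we have $\mu=I/\delta+o_P(1)$ and $\sigma^2=I/\delta^2+o_P(1)$. Apply Lemma 1 conditionally, and then bounded convergence. ∎

## F. Proof of Theorem 3

**Part (a).** Use depths 1 and $D$, with a limiting fraction $\lambda>0$ of the samples at depth $D$. For small $\lambda$, we can arrange that $w_2(1)\to w$ and $w_2(D)\to w'$.

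Let $F_0$ be a symmetric Beta distribution. Its variance $v$ can be any number in $(0,1/4)$. Let $F_1$ and $F_2$ have densities

$$
1-t_2N^{-1/2}(p-\tfrac12)\qquad\text{and}\qquad1+t_1N^{-1/2}(p-\tfrac12)
$$

with respect to $F_0$. Then $F_0=t_1F_1+t_2F_2$, as required. Put

$$
\tau_k=\mathrm{Var}_0(X^{(k)}/k)=v+(1/4-v)/k .
$$

The posterior mean of the abundance is linear in the count. Hence $\|h_2-h_1\|_k^2=v^2/(N\tau_k)$. With $x=1/\tau_1$ and $x'=\lambda(1/\tau_D-1/\tau_1)$, we obtain

$$
I\to v^2\{xw(1-w)+x'w'(1-w')\}.\tag{9}
$$

*A competing test.* Let $W_g=\sum_{i:g(i)=g}1/\tau_{d_i}$ and $\xi_i=X_i/d_i-1/2$. Define

$$
u_i=\frac{2z_i-1}{\tau_{d_i}W_{g(i)}\sqrt{W_1^{-1}+W_2^{-1}}},\qquad
T=\sum_iu_i\xi_i,\qquad Q=\sum_iu_i^2\xi_i^2 .
$$

Then $\sum_iu_i=0$, $\sum_iu_i^2\tau_{d_i}=1$ and $\max_i|u_i|=O(N^{-1/2})$. Reject when

$$
T>z_\alpha+N^{-1/8}\qquad\text{and}\qquad Q\le1+N^{-1/4}.
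$$

Under any null distribution, $\mathrm ET=0$, $\mathrm{Var}\,T\le\mathrm EQ$ and $\mathrm{Var}\,Q=O(1/N)$, uniformly. There are three cases.

- If $\mathrm EQ>1+2N^{-1/4}$, Chebyshev's inequality for $Q$ bounds the rejection probability by $O(N^{-1/2})$.
- If $\mathrm{Var}\,T\le\alpha z_\alpha^2$, Chebyshev's inequality for $T$ bounds it by $\alpha$.
- Otherwise the Berry–Esseen theorem bounds it by
$$1-\Phi\Big(\frac{z_\alpha+N^{-1/8}}{\sqrt{1+2N^{-1/4}}}\Big)+O(N^{-1/2}),$$
which is below $\alpha$ for large $N$.

The test is therefore valid for all large $N$. For the remaining $N$, use a test that never rejects.

Under the alternative, $\mathrm EQ=1$ by symmetry and $\mathrm{Var}\,T\to1$. The power tends to $\Phi(\sqrt{I^*}-z_\alpha)$, where

$$
I^*=\lim(\mathrm ET)^2=v^2\Big\{\frac1{xw+x'w'}+\frac1{x(1-w)+x'(1-w')}\Big\}^{-1}.\tag{10}
$$

*Choice of parameters.* As $v$ varies, $x'/x$ takes every value in $(0,\lambda(D-1))$. Write $w=\sin^2\beta$ and $w'=\sin^2\beta'$. For large $D$, we can choose $v$ so that $x:x'=\sin\beta'\cos\beta':\sin\beta\cos\beta$.

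Up to a common factor, (9) and (10) then equal

$$
\sin(\beta+\beta')\cos(\beta-\beta')\qquad\text{and}\qquad\frac{\sin(\beta+\beta')}{\cos(\beta-\beta')} .
$$

Their ratio is $\cos^2(\beta-\beta')=\lim\kappa$. If $w'=1$, let $x'/x\to\infty$ in (9) and (10). The ratio then tends to $w$.

**Part (b).** Put $C_0=0$ and $\delta_j=\{(C_j-C_{j-1})/N\}^{1/2}$. Let $q>k_s$ be a prime tending to infinity, and take the taxa to be the elements of $\mathbb F_q^{s+1}$.

To generate a composition, draw independent signs $\eta_1,\dots,\eta_s$. The mean of $\eta_j$ is 0 in group 1 and $\delta_j$ in group 2. For each $j$, draw a polynomial $\chi_j$ over $\mathbb F_q$ of degree less than $k_j$. Its constant term is $(1+\eta_j)/2$, and its other coefficients are independent and uniform. The composition is uniform on the taxa

$$
(y,\chi_1(y),\dots,\chi_s(y)),\qquad y\in\mathbb F_q\setminus\{0\}.
$$

Suppose that the reads of a sample contain $n$ distinct values of $y$. If $n\ge k_j$, interpolation recovers $\eta_j$. If $n<k_j$, the observed values of $\chi_j$ are uniform and independent of $\eta_j$.

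Given the values of $y$, the likelihood ratio of group 2 to group 1 is thus $\prod_{j:k_j\le n}(1+\delta_j\eta_j)$. Hence $\varepsilon=O(N^{-1/2})$. Repeated values of $y$ have probability tending to zero, so $N\|h_2-h_1\|_{k_j}^2\to C_j$. It follows that

$$
I=\sum_j\frac{r_1(k_j)r_2(k_j)}{r(k_j)}\,\delta_j^2+o(1).
$$

A sample of depth $d$ can be simulated from the signs $\{\eta_j:k_j\le d\}$, without knowing their means. We may therefore give these signs to the test.

Consider the null distribution generated in the same way, with $\mathrm E\eta_j=w_2(k_j)\delta_j$ in both groups. Terms with $r(k_j)=0$ are omitted. The log likelihood ratio of the revealed signs has an expansion of the form (7), with variance

$$
\sum_j\delta_j^2\big\{r_1(k_j)w_2(k_j)^2+r_2(k_j)w_1(k_j)^2\big\}+o(1)=I+o(1).
$$

The Neyman–Pearson lemma completes the proof. ∎

## G. Proof of Theorem 4

Under $H_0$, the two rarefied members of a pair are exchangeable. Exchanging them replaces the corresponding factor of $\mathcal W$ by two minus that factor. Each factor thus has mean one. The pairs are independent, so Markov's inequality gives validity.

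Define

$$
H_k=1-\Big\{\sum_x\sqrt{f_{1,k}(x)f_{2,k}(x)}\Big\}^2,\qquad H_0^{*}=0,
$$

for $k\ge1$. Put $\Delta_1=H_1-H_0^{*}$ and $\Delta_k=H_k-H_{k-1}$ for $k\ge2$. Rarefying cannot decrease the Hellinger affinity, so $\Delta_k\ge0$.

By symmetry, assume that group 2 attains $\kappa_0$. The given test has rejection probability at most $1/4$ at $(F_2,F_2)$ and at least $3/4$ at $(F_1,F_2)$. The two laws of the data are therefore at total variation distance at least $1/2$. Squared total variation is at most one minus the squared affinity, which gives

$$
\frac14\le1-\prod_{i:g(i)=1}(1-H_{d_i})\le\sum_{i:g(i)=1}H_{d_i}=\sum_kr_1(k)\Delta_k .
$$

In the enlarged design, the number of pairs with depth at least $k$ is $c\min\{r_1(k),r_2(k)\}$. This is at least $c\kappa_0r_1(k)$. The sum of $H_k$ over all pairs, each at its own depth, is therefore at least $c\kappa_0/4$.

Under the alternative, the reciprocal of the factor for a pair of depth $k$ has mean

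$$
\frac12\Big(1+\sum_{x,y}\sqrt{LL'}\Big)=1-\frac{H_k}2 .
$$

By Markov's inequality,

$$
\Pr(\mathcal W<1/\alpha)\le\alpha^{-1}\mathrm E\,\mathcal W^{-1}\le\alpha^{-1}e^{-c\kappa_0/8}\le\alpha .\qquad∎
$$

## H. Proof of Theorem 5

Under $H_0$, the first two arguments of $\psi_i$ are exchangeable and independent of the others. Each term in (5) has mean zero, which proves sufficiency.

For necessity, let $\mathcal P_k$ be the space of polynomial functions of degree at most $k$ on the simplex. The multinomial probabilities form a basis of this space. Hence the map

$$
u\mapsto\mathrm E\{u(X^{(k)})\mid P=p\}
$$

is a linear bijection from functions of the depth-$k$ counts onto $\mathcal P_k$.

The spaces $\mathcal P_k$ are nested. Choose a basis $e_1,e_2,\dots$ of $\mathcal P_{d_1}$ whose first $n_k=\dim\mathcal P_k$ elements span $\mathcal P_k$ for each $k\le d_1$. Call a vector $m=(m_1,\dots,m_N)$ admissible if $m_i\le n_{d_i}$ for all $i$. Then

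$$
\mathrm E(\Psi-\alpha\mid P_1,\dots,P_N)=\sum_{m\text{ admissible}}\gamma_m\prod_ie_{m_i}(P_i)\tag{11}
$$

for some coefficients $\gamma_m$.

Similarity says that $\sum_m\gamma_m\prod_iy_{m_i}=0$ whenever $y_l=\int e_l\,dF$ for a probability measure $F$. By homogeneity, the same holds for every finite positive measure. The resulting vectors $y$ form a convex cone. This cone has nonempty interior, because the $e_l$ are linearly independent. The polynomial therefore vanishes identically. In other words, the $\gamma_m$ sum to zero over the admissible rearrangements of any given $m$.

Suppose that $m$ is admissible and $m_{i-1}<m_i$. Both entries are at most $n_{d_i}$, so exchanging them preserves admissibility. Repeated exchanges of this kind sort $m$ into decreasing order. The sorted terms cancel in (11). Hence (11) is a linear combination of terms

$$
\{e_l(P_{i-1})e_{l'}(P_i)-e_{l'}(P_{i-1})e_l(P_i)\}\prod_{j\ne i-1,i}e_{m_j}(P_j),\qquad l,l'\le n_{d_i}.
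$$

Replace $e_l$ and $e_{l'}$ by their unbiased estimators at depth $d_i$, and each $e_{m_j}$ by its unbiased estimator at depth $d_j$. Collecting the terms for each $i$ gives a function $\psi_i$ with the required antisymmetry.

The two sides of (5) now have the same conditional expectation given $(P_1,\dots,P_N)$, for every value of the compositions. The bijections above, applied to each sample, show that they are equal. ∎
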